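\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\fa}{\mathfrak a}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\title[The prolate spheroidal property in higher rank]{The prolate spheroidal property in higher rank and symmetric $R$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the circle and on spheres, the integral operator of time-band limiting commutes with a differential operator. We determine when this happens on an arbitrary compact symmetric space, and more generally for the Jacobi polynomials of an arbitrary root system. The regions are invariant convex sets, the band is centrally symmetric, and the differential operators may have any order that stays bounded as the band is dilated. We prove that elliptic commuting operators exist if and only if the weight lattice is cubic and both regions are boxes. As a consequence, the prolate spheroidal property characterizes the symmetric $R$-spaces. It holds on Grassmannians and on $U(n)$, $SO(n)$ and $Sp(n)$, and it fails on $SU(n)$, $n\geq 3$, and on all exceptional groups. For irreducible root systems no ellipticity is needed, and we find all commuting operators: in rank at least two they are the polynomials in the quantum integrals of the elliptic Inozemtsev system.
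\end{abstract}
\maketitle

\section{Introduction}
\subsection{Discrete-continuous bispectrality in several variables}
Let $\fa$ be a Euclidean space of dimension $r\geq1$ and let $R\subset\fa^*$ be a crystallographic root system with Weyl group $W$. It may be nonreduced or empty, and it need not span $\fa^*$. Fix a lattice $\La\subset\fa^*$ which contains the roots and whose dual $\La^\vee\subset\fa$ contains the coroots. The functions $e^\la(x)=e^{i\la(x)}$, $\la\in\La$, span the algebra $\C[\La]$ of trigonometric polynomials on the torus $\T=\fa/2\pi\La^\vee$. For $W$-invariant multiplicities $k_\alpha\geq0$ put
\[
\delta(x)=\prod_{\alpha>0}|2\sin(\alpha(x)/2)|^{2k_\alpha},\qquad \A=\C[\La]^W .
\]
The \emph{Jacobi polynomials} $P_\la$ of Heckman and Opdam, indexed by the dominant weights $\la\in\La^+$, form an orthogonal basis of $\A$ for the weight $\delta$ \cite{HS}. They are eigenfunctions of differential operators in $x$ and of difference operators in $\la$ \cite{vDE}. So they are discrete-continuous bispectral functions of several variables.

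Every compact connected Riemannian symmetric space $M=U/K$ provides such data \cite{Hel,Tk}. The torus $\T$ is a maximal flat, $2\pi\La^\vee$ is the \emph{unit lattice} of $M$, $R$ is twice the restricted root system, and the $k_\alpha$ are half of the root multiplicities. One has $L^2(M)=\bigoplus_{\la\in\La^+}V_\la$, and the zonal spherical function in $V_\la$ restricts to a multiple of $P_\la$.

\subsection{The prolate spheroidal property}
The theory of time-band limiting of Slepian, Landau and Pollak \cite{SP,LP,S4,S5} rests on a differential operator which commutes with the integral operator under study. The same commutation is used in random matrix theory \cite{TW} and in the study of the Riemann zeta function \cite{CM}. It holds for spherical harmonics \cite{GS,GLP}, where it is a standard computational tool \cite{SDW}, and for the classical orthogonal polynomials \cite{G}.

In one variable the phenomenon is explained by bispectrality \cite{DG}. Casper and Yakimov \cite{CY} established it for large classes of bispectral functions of two continuous variables. Casper, Gr\"unbaum, Yakimov and Zurri\'an \cite{CGYZ} treated matrix valued Darboux transformations of the classical orthogonal polynomials, with a bound on the order that does not depend on the size of the band. In these results the continuous variable is one-dimensional, which for spherical functions means rank one. Two questions suggest themselves.
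\begin{enumerate}
\item On which compact symmetric spaces, and for which root systems, does time-band limiting commute with a differential operator?
\item When it does, what are the possible regions, and what are all the commuting operators?
\end{enumerate}

We answer them in the following setting. A \emph{cap} is a bounded, open, convex, $W$-invariant set $\Om\subset\fa$ containing $0$, whose closure maps injectively to $\T$. A \emph{band} is a $W$-invariant convex body $Q\subset\fa^*$ with $Q=-Q$. No smoothness is assumed. For $N>0$ the time-band limiting operator is
\begin{equation}\label{TN}
T_Nf(x)=\int_\Om K_N(x,y)f(y)\delta(y)\,dy,\qquad
K_N(x,y)=\sum_{\la\in\La^+\cap NQ}\frac{P_\la(x)\overline{P_\la(y)}}{\|P_\la\|^2}.
\end{equation}
The symmetry of $Q$ makes the kernel real. Let $\Om^\circ$ be the complement in $\Om$ of the reflecting hyperplanes.

\begin{definition}
A $W$-invariant differential operator $D$ with smooth coefficients on $\Om^\circ$ \emph{commutes with $T_N$} if, for every $f\in\A+C_c^\infty(\Om^\circ)^W$, the function $Df$ lies in $L^1(\Om,\delta)$ and $T_NDf=DT_Nf$ on $\Om^\circ$.
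\end{definition}

\subsection{Results}
Call the triple $(\La,\Om,Q)$ \emph{cubic} if $\La$ has a basis $\ep_1,\dots,\ep_r$ such that $W$ permutes the vectors $\pm\ep_i$ and
\begin{equation}\label{boxes}
\Om=\{x:|\ep_i(x)-c_i|<t_i\ \text{for all } i\},\qquad Q=\Big\{\sum\la_i\ep_i:|\la_i|\leq q_i\Big\}
\end{equation}
for some numbers $c_i$, $0<t_i<\pi$ and $q_i>0$.
\medskip

\noindent{\bf Main Theorem.} {\em For all $R$, $\La$ and $k\geq0$, every cap $\Om$ and every band $Q$, the following are equivalent:
\begin{enumerate}
\item There is $d$ such that, for arbitrarily large $N$, the operator $T_N$ commutes with a differential operator of positive order $\leq d$ which is elliptic at some point.
\item For every $N$, the operator $T_N$ commutes with an elliptic operator of order two.
\item The triple $(\La,\Om,Q)$ is cubic.
\end{enumerate}
If $W$ acts irreducibly on $\fa$, then ellipticity can be omitted from {\rm(1)}.

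If $W$ acts irreducibly, $r\geq2$ and {\rm(3)} holds, then $T_N$ commutes with $r$ algebraically independent, pairwise commuting operators $J_1,\dots,J_r$ of orders $2,4,\dots,2r$. For each $d$ and all large $N$, every operator of order $\leq d$ commuting with $T_N$ is a polynomial in them.}
\medskip

A \emph{symmetric $R$-space} is a compact symmetric space of the form $G/P$, where $G$ is a real semisimple group and $P$ is a parabolic subgroup with abelian unipotent radical. By a theorem of Loos \cite{Loos,EHQ}, these are exactly the compact symmetric spaces whose unit lattice has an orthonormal basis for some invariant metric. This leads to a geometric form of the result, which concerns all functions on $M$ and not only the zonal ones. Let $\chi$ be the indicator function of $K\cdot\Om\subset M$, and let $\Pi_N$ be the projection onto $\bigoplus_{\la\in\La^+\cap NQ}V_\la$.
\medskip

\noindent{\bf Corollary.} {\em A compact symmetric space $M$ is a symmetric $R$-space if and only if there are a cap, a band and a number $d$ with the following property: for arbitrarily large $N$, both $\chi$ and $\Pi_N$ commute with a differential operator on $M$ of positive order $\leq d$ which is elliptic at the base point. In that case one can take $d=2$.}
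\medskip

Some comments are in order.
\medskip

(1) In several variables bispectrality does not suffice. The Jacobi polynomials of the irreducible root systems $G_2,F_4,E_6,E_7,E_8$, $A_2$ and $A_r$ with $r\geq4$ have no commuting operators of bounded positive order, whatever the multiplicities, the cap and the band. The obstruction is also global: $SO(7)$ has the property and $Spin(7)$ does not.
\medskip

(2) The bound on the order is needed, since for a single $N$ there are always trivial commuting operators of high order. See Section \ref{ex-hyp}.
\medskip

(3) The main work lies in the implication (1)$\Rightarrow$(3). The construction in the other direction draws on earlier ideas. The second order operator is a multivariable relative of those of Perline \cite{P} and Gr\"unbaum, Vinet and Zhedanov \cite{GVZ}. In type $BC$ it is conjugate to the Inozemtsev Hamiltonian \cite{I}, and the $J_m$ are conjugate to Oshima's integrals \cite{O}. Their finite dimensional invariant subspaces were found in \cite{F,T}. What we add on this side is that they commute with time-band limiting and generate all such operators.
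\medskip

As in \cite{CY,CGYZ}, we express commutation by the vanishing of bilinear concomitants. Those papers count the resulting conditions to produce operators. We use them to constrain the principal symbol. The cap forces zeros in the position variable, whose number grows with the degree in the momentum variable, and the band does the reverse. After restriction to a suitable subspace, the two requirements are compatible only in a borderline case, which we identify by convex geometry.

Section \ref{s2} shows that commuting operators are algebraic of bounded degree. Sections \ref{s3} and \ref{s4} derive the conditions imposed on the symbol by the cap and by the band. Section \ref{s5} solves these conditions, and Section \ref{s6} constructs the operators. The Main Theorem and its Corollary are proved in Section \ref{s7}. Examples are collected in Section \ref{s8}.
\medskip

{\bf Notation and conventions.} For $Y=\Om$ or $Y=\T$ we use the bilinear form $\ip fg_Y=\int_Yfg\,\delta\,dx$. The formal transpose of $D$ for the density $\delta\,dx$ is $D^t$. A principal symbol $\sigma(x,\xi)$ is \emph{elliptic} at $x$ if $\sigma(x,\xi)\neq0$ for all real $\xi\ne0$. The support function of $Q$ is $h_Q$. The pairing of $\nu\in\fa$ with $\mu\in\fa^*$ is written $\nu(\mu)$ or $\mu(\nu)$.

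\section{Degree estimates for commuting operators}\label{s2}
In this section we place all commuting operators of order $\leq d$ in a finite dimensional space that does not depend on $N$.

\subsection{Leading terms}
Let $m_\la$ be the sum of the $e^\mu$ over $\mu\in W\la$. The polynomials $P_\la$ are unitriangular with respect to the $m_\la$ in the dominance order, and $Q$ is convex and invariant. Hence the $P_\la$ occurring in \eqref{TN} span
\[
E_N=\{f\in\A:\text{all exponents of $f$ lie in }NQ\}.
\]
This space is closed under complex conjugation, so $T_Nf\in E_N$ is characterized by
\begin{equation}\label{repr}
\ip{T_Nf}g_\T=\ip fg_\Om\qquad\text{for all }g\in E_N .
\end{equation}

For $\ell\in\fa$ and $f\in\C[\La]$, let $\deg_\ell f$ be the largest value of $\ell$ on the exponents of $f$. This degree extends to the fraction field $\C(\La)$, and constant vector fields do not raise it. An operator $D=\sum a_\beta\partial^\beta$ is \emph{rational} if all $a_\beta$ lie in $\C(\La)$. We then put $\deg_\ell D=\max\deg_\ell a_\beta$.

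Similarly, a total ordering of the group $\La$ assigns a leading term to each nonzero element of $\C(\La)$. Let $D\neq0$ be rational of order $\leq d$, and let $\mu$ be the largest leading exponent of its coefficients. Then there is a polynomial $p\neq0$ of degree $\leq d$ such that
\begin{equation}\label{lead}
D(e^\la+\text{lower terms})=p(\la)e^{\la+\mu}+\text{lower terms}.
\end{equation}
A \emph{grid} is a set $\{\la+\sum s_iv_i: s_i=0,\dots,d\}\subset\La$, where the $v_i$ form a basis of the ambient vector space. No nonzero polynomial of degree $\leq d$ vanishes on a grid.

\begin{lemma}\label{grid}
Let $\ell\in\fa$ be dominant for the closed Weyl chamber $C\subset\fa^*$. Let $D\neq0$ be a rational operator of order $\leq d$ preserving $E_N$.
\begin{enumerate}
\item The set $\{\la\in\La\cap N(Q\cap C):\ell(\la)>Nh_Q(\ell)-\deg_\ell D\}$ contains no grid.
\item For large $N$, the number $\deg_\ell D$ is bounded above independently of $D$ and $N$.
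\end{enumerate}
\end{lemma}
\begin{proof}
Order $\La$ by $\ell$, and break ties by a generic strictly dominant vector. For $\la\in C$ the leading term of $m_\la$ is $e^\la$, and in \eqref{lead} we have $\ell(\mu)=\deg_\ell D$. If $\la$ lies in the set in (1), then $m_\la\in E_N$ and $\la+\mu\notin NQ$. So $p(\la)=0$, which proves (1).

The maximum of $\ell$ on $Q$ is attained at some $y\in Q\cap C$. Choose $s$ so that every translate of $s(Q\cap C)$ contains a grid. For $N\geq s$ the set $Ny+s(Q\cap C-y)$ lies in $N(Q\cap C)$, and $\ell\geq(N-2s)h_Q(\ell)$ on it. By (1), $\deg_\ell D\leq2s\,h_Q(\ell)$.
\end{proof}

\subsection{Algebraicity}
Fix real valued generators $z=(z_1,\dots,z_m)$ of $\A$. They embed the affine variety $\T_\C/W$ in $\C^m$. Since $\overline\Om$ embeds in $\T$, a point of $\overline\Om$ has the same stabilizer in $\T$ as in $\fa$. In particular $z$ is an immersion on $\Om^\circ$.

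\begin{proposition}\label{alg}
Fix $d$. For all large $N$, every operator $D$ of order $\leq d$ commuting with $T_N$ is rational, both $D$ and $D^t$ preserve $\A$ and $E_N$, and
\begin{equation}\label{adj}
\ip{Df}g_Y=\ip f{D^tg}_Y\qquad(Y=\Om,\ \T)
\end{equation}
whenever $f$ and $g$ are smooth functions of $z$.
\end{proposition}
\begin{proof}
Identify elements of $\A$ with their restrictions to $\Om^\circ$. By \eqref{repr}, $T_N$ maps $C_c^\infty(\Om^\circ)^W$ onto $E_N$. Hence $D$ preserves $E_N$. Let $D'$ be the transpose of $D|_{E_N}$ for $\ip\cdot\cdot_\T$. For $f\in\A+C_c^\infty(\Om^\circ)^W$ and $g\in E_N$,
\[
\ip{Df}g_\Om=\ip{T_NDf}g_\T=\ip{DT_Nf}g_\T=\ip{T_Nf}{D'g}_\T=\ip f{D'g}_\Om .
\]
Taking $f$ with compact support gives $D'g=D^tg$. So $D^t$ preserves $E_N$, and \eqref{adj} holds for $f,g\in E_N$.

For large $N$ the space $E_N$ contains the monomials $z^\gamma$ with $|\gamma|\leq d$. By Taylor's formula, for smooth $\varphi$,
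\begin{equation}\label{taylor}
D\varphi(z)=\sum_{|\beta|\leq d}c_\beta\,(\partial^\beta\varphi)(z),\qquad
c_\beta=\frac1{\beta!}\sum_{\gamma\leq\beta}\binom\beta\gamma(-z)^{\beta-\gamma}D(z^\gamma)\in\A .
\end{equation}
Thus $D$ preserves $\A$ and is determined by the functions $D(z^\gamma)$. Solving the linear equations for its coefficients shows that it is rational. The same applies to $D^t$.

Apply Lemma \ref{grid}(2) to a basis of $\fa$ and to its negative. It shows that the exponents of the $D(z^\gamma)$ lie in a bounded set independent of $N$. So the operators under consideration, for all large $N$ together, span a finite dimensional space. The subspaces on which \eqref{adj} holds for $f,g\in E_N$ decrease with $N$, and therefore stabilize. Since $\bigcup E_N=\A$, for large $N$ we get \eqref{adj} for all $f,g\in\A$. The general case follows from \eqref{taylor} by polynomial approximation in the $C^d$ norm.
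\end{proof}

\section{Bilinear concomitants and the cap}\label{s3}
In this section we translate \eqref{adj} into conditions on the principal symbol. One local lemma covers both the boundary of the cap and the reflecting hypersurfaces.

\begin{lemma}\label{conc}
Let $(u,y)$ be analytic local coordinates, and let $\omega=u^\beta e(u,y)\,du\,dy$ on $u>0$, where $\beta>-1$ and $e$ is analytic and positive across $u=0$. Suppose that $D$ and its formal transpose $D^t$ for $\omega$ have coefficients analytic across $u=0$, and that
\[
\int_{u>0}(Df\cdot g-f\cdot D^tg)\,\omega=0
\]
for all smooth $f,g$ supported near the origin. Then the coefficient of $\xi_u^j$ in the principal symbol of $D$ is divisible by $u^{\lceil j/2\rceil}$.
\end{lemma}
\begin{proof}
After conjugation by $e^{1/2}$ we may assume $e=1$. Write $D=\sum_mu^{-m}D_m(\theta)$, where $\theta=u\partial_u$ and $D_m$ is a polynomial whose coefficients are differential operators in $y$. If $\tau$ denotes transposition in $y$, then $D^t=\sum u^{-m}D_m^\tau(m-\beta-1-\theta)$. Both operators preserve analytic functions, so for $m>0$
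\begin{equation}\label{zeros}
D_m(i)=0,\qquad D_m(m-\beta-1-j)=0\qquad(0\leq i,j<m).
\end{equation}

Suppose that two of these zeros coincide, so that $m=i+j+\beta+1$. Take $f=u^i\varphi(y)$ and $g=u^j\psi(y)$ near $u=0$. Up to sign, the concomitant in Green's formula on $u>\epsilon$ is
\[
\sum_l\epsilon^{m-l}\int\big(D_l[i,\,l-\beta-1-j]\,\varphi\big)\psi\,dy ,
\]
where $D_l[a,b]$ is the divided difference of $D_l$. The terms with $l>m$ vanish by \eqref{zeros}, and those with $l<m$ tend to zero with $\epsilon$. Hence the hypothesis gives $D_m'(i)=0$.

So $D_m$ always has $2m$ zeros counted with multiplicity. A monomial $u^l\xi_u^j$ of the principal symbol comes from $D_m$ with $m=j-l$. Therefore $j\geq2m$, that is, $l\geq j/2$.
\end{proof}

\begin{proposition}\label{time}
Let $D$ be an operator of positive order as in Proposition \ref{alg}. Its principal symbol is a finite sum $\sigma=\sum_{\mu\in\La}e^\mu\sigma_\mu(\xi)$, and it has the following properties.
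\begin{enumerate}
\item[(T1)] For every $\xi$, the vector field $\partial_\xi\sigma(\cdot,\xi)$ annihilates the indicator function $\chi_\Om$ in the sense of distributions on $\fa$. Equivalently, for almost every $x\in\partial\Om$, the polynomial $\sigma(x,\cdot)$ is invariant under translation along the conormal at $x$.
\item[(T2)] If $\Om$ is locally given by $u>0$ in analytic coordinates $(u,y)$, then the coefficient of $\xi_u^j$ in $\sigma$ is divisible by $u^{\lceil j/2\rceil}$.
\end{enumerate}
If $\sigma$ is elliptic at a point of $\Om$, or if $W$ acts irreducibly, then the \emph{support} $\{\mu:\sigma_\mu\neq0\}$ spans $\fa^*$.
\end{proposition}
\begin{proof}
Since $D$ and $D^t$ preserve $\A$, they have regular coefficients on the smooth locus of $\T_\C/W$. So $\sigma$ can have poles only along components of the fixed loci of reflections. Such a component is a translate of a subtorus by a point of finite order, and its real points are Zariski dense. At a generic real point choose affine coordinates $(s,y)$ in which the reflection is $s\mapsto-s$. Then $(u,y)=(s^2,y)$ are coordinates on the quotient, and $\delta\,dx$ has the form required in Lemma \ref{conc}, with $\beta\geq-1/2$. The lemma applies by \eqref{adj} with $Y=\T$. As $\xi_u=\xi_s/2s$, the symbol has no pole at $s=0$. Hence its coefficients lie in $\C[\La]$.

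Away from the reflecting hyperplanes, \eqref{adj} with $Y=\Om$ says that $[D,\chi_\Om]=0$. The top order part of this identity is (T1). The hyperplanes meet $\partial\Om$ in a set of surface measure zero, so (T1) holds everywhere. Property (T2) is Lemma \ref{conc} with $\beta=0$, extended to the hyperplanes by continuity.

Suppose that the support is annihilated by some $v\neq0$. Then $\sigma$ is invariant under translation of $x$ along $v$. If it is elliptic at a point of $\Om$, it is therefore elliptic on an open part of $\partial\Om$. This contradicts (T1), by which $\sigma$ vanishes on the conormal. If $W$ acts irreducibly, the support is $\{0\}$, because its span is invariant. Then $\sigma$ does not depend on $x$, and by (T1) it does not depend on $\xi$ either, which is absurd.
\end{proof}

\section{The band}\label{s4}
In this section we show that $Q$ is a rational polytope, and we find the condition that its facets impose on the symbol.

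\begin{proposition}\label{poly}
Suppose that, for arbitrarily large $N$, the operator $T_N$ commutes with an operator $D_N$ of positive order $\leq d$ whose symbol has a support spanning $\fa^*$. Then $Q$ is a polytope whose facets have normals in $\La^\vee$.
\end{proposition}
\begin{proof}
By Lemma \ref{grid}(2), only finitely many supports occur. So there is $\epsilon>0$ such that $\max|n(\mu)|\geq\epsilon$ on each of them, for every unit vector $n\in\fa$. The complex conjugate of $D_N$ also preserves $E_N$, and it has the opposite support. Thus, given $n$, one of these two operators has $\deg_n\geq\epsilon$.

Let $y\in\partial Q$ lie in the interior of a chamber $C$ and have a unique outer unit normal $n$. Then $n$ is dominant for $C$. Assume that some $v_1\in\La$ has $0<n(v_1)<\epsilon/4rd$. Complete it to linearly independent vectors $v_1,\dots,v_r\in\La$. After subtracting multiples of $v_1$, we have $0\leq n(v_i)\leq n(v_1)$. These vectors span a grid, at bounded distance from $Ny$, on which
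\[
-\epsilon<n(\la)-Nh_Q(n)<-\epsilon/4 .
\]
The interiors of the sets $N(Q-y)$ increase to the half-space $n<0$. So for large $N$ the grid lies in $N(Q\cap C)$, contradicting Lemma \ref{grid}(1).

Therefore $n(\La)=\eta\Z$ with $\eta\geq\epsilon/4rd$. So $n/\eta$ is a vector of $\La^\vee$ of bounded length, and there are finitely many possibilities for $n$. The points $y$ considered are dense in $\partial Q$, and the proposition follows.
\end{proof}

When $Q$ is such a polytope, we denote the primitive normals of its facets by $\pm\nu_1,\dots,\pm\nu_p\in\La^\vee$. The $\nu_j$ are pairwise nonproportional and span $\fa$.

\begin{proposition}\label{band}
Let $Q$ be such a polytope and fix $d$. For large $N$, the symbol of every operator $D$ of positive order $\leq d$ commuting with $T_N$ satisfies:
\begin{enumerate}
\item[(B)] $\sigma_\mu(\xi)$ is divisible by $\prod_j\nu_j(\xi)^{2|\nu_j(\mu)|}$ for every $\mu\in\La$.
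\end{enumerate}
\end{proposition}
\begin{proof}
Let $\nu=\pm\nu_j$ and $n=\lfloor Nh_Q(\nu)\rfloor$. Choose $\gamma\in\La$ with $\nu(\gamma)=1$. Put $q=e^{-\gamma}$ and $\theta=-q\partial_q$, and let $F$ be the field generated by the $e^\mu$ with $\nu(\mu)=0$. Expand
\[
D=\sum_mq^{-m}D_m(\theta),
\]
where the coefficients of the polynomials $D_m$ are differential operators on $F$. By Lemma \ref{grid}(2), $m$ is bounded above independently of $N$. We claim that
\begin{equation}\label{edge}
D_m(n-i)=0\qquad(0\leq i<m).
\end{equation}

Choose a regular point $y$ in the relative interior of the facet with outer normal $\nu$, and order $\La$ as in Lemma \ref{grid} for the chamber of $y$. Let $\la$ run over a grid in the hyperplane $\nu=n-i$, at bounded distance from $Ny$. For large $N$ we have $m_\la\in E_N$. If $w\in W$ does not fix $\nu$, then $\nu(wy)<h_Q(\nu)$, so $\deg_\nu De^{w\la}\leq n$ for large $N$. Hence $f_\la=\sum_{w\nu=\nu}e^{w\la}$ also satisfies $\deg_\nu Df_\la\leq n$. This means that $D_m(n-i)$ annihilates $q^{n-i}f_\la\in F$ for $m>i$. The leading exponents of these elements form a grid in $\ker\nu$. So \eqref{lead} gives \eqref{edge}.

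Condition \eqref{edge} says that $D$ preserves $q^{-n}F[[q]]$, and the same holds for $D^t$. Put $\kappa=\sum_{\alpha>0}k_\alpha|\nu(\alpha)|$. Formally, $\delta$ is the product of $q^{-\kappa}$, powers of elements of $F$, and a unit of $F[[q]]$. Conjugation by the last two factors respects \eqref{edge}. So the transpose $\delta D^t\delta^{-1}$ of $D$ for $dx$ satisfies \eqref{edge} with $n+\kappa$ in place of $n$. This transpose equals $\sum q^{-m}D_m^\tau(-\theta-m)$, where $\tau$ transposes the coefficients. Hence
\[
D_m(-n-\kappa-m+i)=0\qquad(0\leq i<m).
\]
For large $N$ these $m$ zeros are negative and those in \eqref{edge} are positive. So $D_m$ is divisible by a polynomial of degree $2m$ in $\theta$. Thus $\sigma_\mu$ is divisible by $\nu(\xi)^{2m}$ whenever $\nu(\mu)=m>0$. Applying this to all $\pm\nu_j$ gives (B).
\end{proof}

\section{Rigidity of symbols}\label{s5}
In this section $Q$ is a rational polytope, and $\sigma=\sum e^\mu\sigma_\mu(\xi)$ is a nonzero symbol, homogeneous of positive degree in $\xi$, which satisfies (T1), (T2) and (B). We deduce that $(\La,\Om,Q)$ is cubic when $\sigma$ is elliptic somewhere or $W$ acts irreducibly.

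\subsection{Splitting off a segment}
\begin{lemma}\label{prism}
Let $\Gamma$ be a convex body in a vector space, let $V$ be a subspace, and let $\pi$ be the quotient map by $V$. Suppose that the fibres of $\Gamma$ over the interior of $\pi(\Gamma)$ have constant volume. Then $\Gamma$ is the sum of a convex body in $V$ and the image of $\pi(\Gamma)$ under an affine section of $\pi$.
\end{lemma}
\begin{proof}
The fibres satisfy $\Gamma_{(w+w')/2}\supset(\Gamma_w+\Gamma_{w'})/2$. By the equality case of the Brunn--Minkowski inequality \cite{Sch}, they are translates of each other and the inclusion is an equality. So their centroids depend affinely on $w$.
\end{proof}

For $\mu\in\La$ put $s(\mu)=\sum_j|\nu_j(\mu)|$.

\begin{definition}
A primitive vector $\alpha\in\La$ is a \emph{splitting vector} if $\overline\Om$ is the sum of a segment and a subset of $\ker\alpha$, and one of the following holds:
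\begin{enumerate}[(a)]
\item $s(\alpha)=1$;
\item $s(\alpha)=2$, and the interval $\alpha(\overline\Om)$ has length at least $2\pi$.
\end{enumerate}
\end{definition}

A \emph{flat} is an intersection of some of the hyperplanes $\ker\nu_j\subset\fa^*$, the whole space included. Let $\sigma_X$ be the restriction of $\sigma$ to $\xi\in X$. Call the flat $X$ \emph{minimal} if it is minimal among those with $\sigma_X\neq0$. Minimal flats exist, and they are nonzero because $\sigma(x,0)=0$. The next result is the key step of the paper.

\begin{theorem}\label{key}
Every minimal flat $X$ contains a splitting vector.
\end{theorem}
\begin{proof}
Let $V=X^\perp$, which is spanned by the $\nu_j$ that it contains. Let $\pi:\fa\to\fa/V$ be the projection and put $\Om_X=\pi(\overline\Om)$. By (B), if $\mu\notin X$ then $\sigma_\mu$ vanishes to second order along $X$. So $\sigma_X$ is a function of $(w,\xi)\in\fa/V\times X$, and for $\xi\in X$ the vector field $\partial_\xi\sigma(\cdot,\xi)$ is invariant under $V$.

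Let $\eta_1,\dots,\eta_l$ be primitive integral linear forms on $\La\cap X$ which define the distinct hyperplanes $X\cap\ker\nu_j$ of $X$. They span $X^*=\fa/V$. Collecting proportional forms, we get integers $m_i\geq1$ such that, for $\mu\in\La\cap X$,
\[
s(\mu)=\sum_im_i|\eta_i(\mu)|,\qquad \eta_i^{2m_i|\eta_i(\mu)|}\ \text{ divides }\ \sigma_\mu|_X .
\]
Let $b_i$ be the order of vanishing of $\sigma_X$ along $\eta_i(\xi)=0$. By minimality, $b_i\geq1$.

Evaluate $\sigma_X/\eta_i^{b_i}$ at a generic $\xi$ with $\eta_i(\xi)=0$. This gives a nonzero trigonometric polynomial $\tau_i(w)$, which vanishes along any hypersurface to at least the same order as $\sigma_X$. Its exponents satisfy $2m_i|\eta_i(\mu)|\leq b_i$. So for almost every $w$,
\begin{equation}\label{count}
t\mapsto\tau_i(w+t\eta_i)\ \text{ has at most $b_i/m_i$ zeros in $\R/2\pi\Z$,}
\end{equation}
counted with multiplicity.
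\smallskip

\emph{Step 1: the cap is a product.} Let $\phi=\pi_*\chi_\Om$ be the volume of the fibres. Integrating (T1) along $V$ shows that the vector fields $\partial_\xi\sigma_X(\cdot,\xi)$, $\xi\in X$, annihilate $\phi$. Let
\[
Z=\{w:\sigma_X(w,\cdot)\equiv0\},
\]
a proper analytic subset of $\fa/V$. At a point $w\notin Z$ these vector fields span $\fa/V$. Indeed, suppose that $n\in X$ annihilates them. Then the nonzero polynomial $\sigma_X(w,\cdot)$ is invariant along $n$, and hence so is each of its factors $\eta_i$. This forces $n=0$.

So $\phi$ is locally constant off $Z$, up to a null set. It is positive in the interior of $\Om_X$ and zero outside $\Om_X$, whence $\partial\Om_X\subset Z$. By the Brunn--Minkowski inequality it is locally Lipschitz in the interior, so it is constant there. By Lemma \ref{prism}, $\overline\Om$ is the sum of a convex body in $V$ and an affine copy of $\Om_X$.
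\smallskip

\emph{Step 2: an inequality at the boundary.} Outside a closed subset of codimension at least two, $Z$ is an analytic hypersurface. Therefore the same is true of the topological hypersurface $\partial\Om_X\subset Z$. Let $\{u=0\}$ be a connected analytic piece of $\partial\Om_X$, and let $a\geq1$ be the order of vanishing of $\sigma_X$ along it. By Step 1, the $V$-invariant equation $u=0$ also defines an open piece of $\partial\Om$.

Apply (T2) there and restrict to $\xi\in X$. We find that the nonzero function $(u^{-a}\sigma_X)|_{u=0}$ has degree at most $2a$ in $\xi$ along the conormal $n=du$. It is also divisible by $\prod\eta_i^{b_i}$. Hence
\begin{equation}\label{cartan}
\sum_{i:\ \eta_i(n)\neq0}b_i\leq2a
\end{equation}
at generic points of the piece. The inequality then holds at all its points, since $\eta_i(n)\neq0$ is an open condition.
\smallskip

\emph{Step 3: chords have constant length.} We claim that the chords $w+[t_-,t_+]\eta_1$ through the interior of $\Om_X$ all have the same length $L=t_+-t_-$. This is trivial if $\dim X=1$. Otherwise $L$ is a concave function of the chord, so it suffices to prove $dL=0$ almost everywhere. This is automatic on the set where $L\in2\pi\Z$.

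Almost every other chord satisfies \eqref{count} and ends on two analytic pieces, with orders $a_\pm$ and conormals $n_\pm$. Its endpoints are distinct modulo $2\pi$, so $a_++a_-\leq b_1$. By convexity $\eta_1(n_\pm)\neq0$. Now \eqref{cartan} gives
\[
2b_1\leq\sum_{\eta_i(n_+)\neq0}b_i+\sum_{\eta_i(n_-)\neq0}b_i\leq2(a_++a_-)\leq2b_1 .
\]
So $n_+$ and $n_-$ are annihilated by all $\eta_i$ with $i\neq1$. These forms span a subspace of codimension at most one. Hence $n_+$ and $n_-$ are parallel, which means $dL=0$.
\smallskip

\emph{Step 4: the splitting vector.} By Lemma \ref{prism}, $\Om_X$ is the sum of a segment and a subset of $\ker\alpha$, for some nonzero $\alpha\in X$. By Step 1 the same holds for $\overline\Om$. The two facets $\alpha=c_\pm$ of $\Om_X$ lie in $Z$, and so do the hyperplanes that they span. An irrational hyperplane is dense in the torus. So we can take $\alpha$ to be primitive in $\La\cap X$, and hence in $\La$.

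Let $a_\pm\geq1$ be the order of $\sigma_X$ along the hyperplanes $\alpha\in c_\pm+2\pi\Z$. Put $A=a_++a_-$ if $c_+-c_-\notin2\pi\Z$, and $A=a_+=a_-$ otherwise. A line in the direction $\eta_i$ crosses each of these families $|\eta_i(\alpha)|$ times per period. So \eqref{count} gives $m_i|\eta_i(\alpha)|A\leq b_i$. Summing over those $i$ with $\eta_i(\alpha)\neq0$ and using \eqref{cartan}, we obtain
\[
s(\alpha)A\leq2\min(a_+,a_-).
\]
Thus either $s(\alpha)=1$, or $s(\alpha)=2$ and $c_+-c_-$ is a nonzero multiple of $2\pi$.
\end{proof}

\subsection{The lattice}
\begin{theorem}\label{rigid}
If $\sigma$ is elliptic at some point, or if $W$ acts irreducibly, then $(\La,\Om,Q)$ is cubic.
\end{theorem}
\begin{proof}
In the first case every one-dimensional flat is minimal, and these flats span $\fa^*$. In the second case we use that the set of splitting vectors is $W$-invariant. In both cases Theorem \ref{key} provides a basis $\alpha_1,\dots,\alpha_r$ of $\fa^*$ consisting of splitting vectors.

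Write $\overline\Om=I_i+\Gamma_i$, where $I_i$ is a segment and $\Gamma_i\subset\ker\alpha_i$. Let $l\neq i$. The face of $\overline\Om$ on which $\alpha_l$ is maximal has dimension $r-1$. If $\alpha_l$ were not constant on $I_i$, this face would lie in a translate of $\ker\alpha_i$, which is impossible. So moving along $I_i$ changes only the coordinate $\alpha_i$. Hence $\overline\Om$ is a product of intervals in the coordinates $\alpha_1,\dots,\alpha_r$.

Let $S=\{i:s(\alpha_i)=2\}$, and suppose that $S\neq\emptyset$. Call a nonzero $\gamma\in\La^\vee$ \emph{short} if $\alpha_i(\gamma)=0$ for $i\notin S$ and $|\alpha_i(\gamma)|\leq1$ for $i\in S$. If $\gamma$ is short, then $2\pi\gamma$ is a difference of two points of $\overline\Om$. Since $\overline\Om$ embeds in $\T$, there are no short vectors.

For each $i\notin S$, exactly one $\nu_j$ is nonzero on $\alpha_i$. As $p\geq r$, at least $|S|$ of the $\nu_j$ vanish on all $\alpha_i$ with $i\notin S$. None of them is short. So each of them takes the value $\pm2$ on some $\alpha_i$ with $i\in S$, and all other $\nu_j$ vanish on that $\alpha_i$. This accounts for every $i\in S$. Thus each $\alpha_i$ pairs nontrivially with exactly one $\nu_j$. The matrix $(\nu_j(\alpha_i))$ has rank $r$ and no $\nu_j$ is zero. Therefore $p=r$ and, after renumbering,
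\[
\nu_j(\alpha_i)=\pm s(\alpha_i)\delta_{ij}.
\]
Now take $i\in S$ and $\gamma\in\La^\vee$ with $\alpha_i(\gamma)=1$. Subtracting a suitable integral combination of the $\nu_j$ makes $\gamma$ short, a contradiction.

So $S=\emptyset$. Again each $\alpha_i$ pairs nontrivially with exactly one $\nu_j$, so $p=r$ and we may arrange $\nu_j(\alpha_i)=\delta_{ij}$. Thus the $\alpha_i$ and the $\nu_j$ are dual bases of $\La$ and $\La^\vee$. The group $W$ permutes the facet normals $\pm\nu_j$, and hence the $\pm\alpha_i$. So \eqref{boxes} holds with $\ep_i=\alpha_i$.
\end{proof}

\section{Commuting operators in the cubic case}\label{s6}
In this section $(\La,\Om,Q)$ is cubic. The centre of $\Om$ is fixed by $W$, and translation by it preserves $\delta$ and $E_N$. So we may assume that all $c_i=0$. Put $x_i=\ep_i(x)$, let $\nu_i$ be the dual basis, and set
\[
n_i=\lfloor Nq_i\rfloor,\qquad\kappa_i=\sum_{\alpha>0}k_\alpha|\nu_i(\alpha)|,\qquad h_i=(\cos x_i-\cos t_i)\,\xi_i^2 .
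\]
The reflections in $W$ are signed permutations. Since roots and coroots are integral, $R$ is contained in $BC_r=\{\pm\ep_i,\pm2\ep_i,\pm\ep_i\pm\ep_j\}$.

We will use the following criterion. If $D=D^t$ preserves $\A$ and $E_N$ and satisfies \eqref{adj} on $\A$, then it commutes with $T_N$. Indeed, by \eqref{repr}, for $g\in E_N$,
\[
\ip{T_NDf}g_\T=\ip{Df}g_\Om=\ip f{Dg}_\Om=\ip{T_Nf}{Dg}_\T=\ip{DT_Nf}g_\T .
\]

\subsection{The second order operator}
\begin{proposition}\label{second}
For every $N$, the operator $T_N$ commutes with
\[
H=-\sum_i\delta^{-1}\partial_i\,\delta\,(\cos x_i-\cos t_i)\,\partial_i-\sum_in_i(n_i+\kappa_i+1)\cos x_i .
\]
Its symbol $\sum h_i$ is elliptic on $\Om$.
\end{proposition}
\begin{proof}
The operator is $W$-invariant and $H^t=H$. For $f\in\A$, the only terms of $Hf$ that could have poles are
\[
-k_\alpha\cot(\alpha(x)/2)\sum_i\nu_i(\alpha)(\cos x_i-\cos t_i)\partial_if .
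\]
The sum changes sign under the reflection in $\alpha$, so it is divisible by $1-e^\alpha$. Thus $H$ preserves $\A$. In the notation of Proposition \ref{band}, with $\nu=\pm\nu_i$,
\[
H=\tfrac12q^{-1}(\theta-n_i)(\theta+n_i+\kappa_i+1)+(\text{terms with }\deg_\nu\leq0).
\]
Hence $H$ preserves $E_N$. Finally, \eqref{adj} follows by integrating the $i$th term by parts in $x_i$. The weight is absolutely continuous on almost every coordinate line. The boundary terms vanish on $\T$ by periodicity, and on $\Om$ because $\cos x_i=\cos t_i$ at $x_i=\pm t_i$.
\end{proof}

\subsection{Higher order operators}\label{higher}
Assume now that $W$ acts irreducibly and $r\geq2$. Then $W$ is of type $B_r$ or $D_r$, and the numbers $t_i=t$, $n_i=n$ do not depend on $i$. Let $k$ be the multiplicity of $\ep_i\pm\ep_j$. Let $k_1,k_2$ be those of $\ep_i,2\ep_i$, taken to be zero for absent roots. In the variables $u_i=\cos x_i$, consider the weights
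\[
w=\prod_i(1-u_i)^{\beta_1}(1+u_i)^{\beta_2}|u_i-\cos t|^{\beta_3}\prod_{i<j}|u_i-u_j|^{2k}
\]
and the operators
\begin{multline}\label{ino}
-\sum_iw^{-1}\partial_{u_i}\,w\,(1-u_i^2)(u_i-\cos t)\,\partial_{u_i}\\
-n\big(n+\beta_1+\beta_2+\beta_3+2k(r-1)+2\big)\sum_iu_i .
\end{multline}
At the parameter values
\begin{equation}\label{spec}
\beta_1=k_1+k_2-\tfrac12,\qquad\beta_2=k_2-\tfrac12,\qquad\beta_3=0,
\end{equation}
the density $w\,du$ is a multiple of $\delta\,dx$, and \eqref{ino} is $H$.

We recall some known facts. Substitute for $u_i$ an affine function of $\wp(y_i)$, so that the nonzero half-periods go to $1,-1,\cos t$. Then, up to constants, \eqref{ino} is conjugate to the Inozemtsev Hamiltonian
\[
\mathcal H=-\sum_i\partial_{y_i}^2+2k(k-1)\sum_{i<j}\big(\wp(y_i-y_j)+\wp(y_i+y_j)\big)+\sum_i\sum_{a=0}^3g_a\wp(y_i+\omega_a).
\]
The conjugating function is the square root of $w\,du/dy$ \cite[\S2]{T}. Oshima \cite[Theorem 7.2, Remark 7.4]{O} constructed $r$ pairwise commuting operators $I_m$ which commute with $\mathcal H$. They are invariant under all signed permutations, and their coefficients are elliptic functions depending polynomially on the couplings. Their symbols are the elementary symmetric functions $e_m$ of the squared momenta, up to constants. Conjugating back and normalizing, we get operators $J_m$ with symbols $e_m(h_1,\dots,h_r)$, which depend polynomially on $\beta_1,\beta_2,\beta_3,k,n$. By \cite[Theorem 3.3]{T}, they preserve the symmetric polynomials in $u$. For $n\in\Z_{\geq0}$ they also preserve those of degree $\leq n$ in each variable.

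\begin{proposition}\label{integrals}
At the values \eqref{spec}, the operators $J_1,\dots,J_r$ and all polynomials in them commute with $T_N$.
\end{proposition}
\begin{proof}
First, $I_m$ is formally symmetric for $dy$. Otherwise its skew part would have a nonzero symbol of odd degree which Poisson commutes with the sum of the squared momenta. Such a symbol is polynomial in $y$, hence independent of $y$ by periodicity. This contradicts invariance under $y\mapsto-y$. So $J_m$ is formally symmetric for $w\,du$.

Let $f,g$ be symmetric polynomials, and let $Y$ be $(\cos t,1)^r$ or $(-1,1)^r$. The integral
\[
\int_Y(J_mf\cdot g-f\cdot J_mg)\,w\,du
\]
is holomorphic for $\operatorname{Re}\beta_a>-1$, $\operatorname{Re}k>0$, and continuous up to $k=0$. When these four parameters are large, $w$ vanishes to high order on $\partial Y$ and at all poles of the coefficients. The integral is then zero by integration by parts. So it vanishes identically.

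If $W$ is of type $B_r$, then $\A$ consists of the symmetric polynomials in $u$, and we have verified our criterion for $J_m$. In type $D_r$ there is a second summand, the symmetric polynomials multiplied by $\prod\sin x_i$. It is orthogonal to the first on both $\Om$ and $\T$. Replacing $(\beta_1,\beta_2,n)=(-\frac12,-\frac12,n)$ by $(\frac12,\frac12,n-1)$ does not change $\mathcal H$ or $I_m$, and it multiplies the conjugating function by $\prod\sin x_i$. So the same facts apply to the second summand. Since the $J_m$ commute, the criterion also holds for all polynomials in them.
\end{proof}

\section{Main theorem}\label{s7}
In this section we assemble the results above.

\begin{proof}[Proof of the Main Theorem]
Proposition \ref{second} gives (3)$\Rightarrow$(2), and (2)$\Rightarrow$(1) is clear. Assume (1), without ellipticity if $W$ acts irreducibly. By Propositions \ref{alg} and \ref{time}, for large $N$ the symbols of the given operators satisfy (T1) and (T2), and their supports span $\fa^*$. By Proposition \ref{poly}, $Q$ is a rational polytope. By Proposition \ref{band}, the symbols satisfy (B) for large $N$. Theorem \ref{rigid} now gives (3).

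It remains to describe the commuting operators in the setting of Section \ref{higher}. The $J_m$ commute with $T_N$ by Proposition \ref{integrals}, and their symbols are algebraically independent. Let $N$ be large, and let $D$ be a commuting operator of positive order $\leq d$. Consider the coefficient of $\xi_1^{j_1}\cdots\xi_r^{j_r}$ in its symbol. By (B), it is a trigonometric polynomial of degree at most $j_i/2$ in $x_i$. By (T2), it is divisible by $(\cos x_i-\cos t)^{\lceil j_i/2\rceil}$. So it vanishes unless all $j_i$ are even, in which case it is a constant multiple of $\prod(\cos x_i-\cos t)^{j_i/2}$.

Thus the symbol is a polynomial in $h_1,\dots,h_r$, and it is symmetric by $W$-invariance. Subtracting a polynomial in the $J_m$ lowers the order of $D$. A commuting operator of order zero is multiplication by an element of $\A$ that preserves the finite dimensional space $E_N$, so it is a constant. Induction on the order completes the proof.
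\end{proof}

\begin{proof}[Proof of the Corollary]
Invariant metrics on $M$ correspond to $W$-invariant inner products on $\fa$. So by Loos's theorem, $M$ is a symmetric $R$-space if and only if $W$ acts by signed permutations in some basis of $\La$.

Suppose that $D$ commutes with $\chi$ and $\Pi_N$ and is elliptic at the base point. The average of $D^*D$ over $K$ has the same properties and twice the order. Its radial part \cite[Ch.~II]{Hel} commutes with $T_N$ and is elliptic near $0$. So the Main Theorem proves one direction.

Conversely, take a cubic triple with $c_i=0$, and the metric for which the $\ep_i$ are orthonormal. We assume that $W$ is transitive on the coordinate axes and omit the index $i$ from $t_i,n_i,\kappa_i$. In general one sums the operator below over the orbits of axes, using the Laplacians of the corresponding local factors of $M$. Let $\Delta$ be the Laplacian, and let $f$ be the $K$-invariant function that restricts to $\sum\cos x_i$. Put
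\begin{equation}\label{global}
H_M=\tfrac14[\Delta,[\Delta,f]]+(\cos t)\Delta-\big(n+\tfrac{\kappa+1}2\big)^2f .
\end{equation}
This is a real, formally symmetric operator of order two. So it is the sum of a function and $\operatorname{div}(G\operatorname{grad})$, where $G=\Hess f+(\cos t)\operatorname{Id}$. At the base point $G=(\cos t-1)\operatorname{Id}$, so $H_M$ is elliptic there.

The torus $\T$ is totally geodesic and $\operatorname{grad}f$ is tangent to it. Hence $G\partial_i=(\cos t-\cos x_i)\partial_i$. Up to a set of codimension two in $M$, the boundary of the semianalytic set $K\cdot\Om$ consists of the orbits of regular points in the interiors of the facets $x_i=\pm t$. The normal at such a point is $\pm\partial_i$, which $G$ annihilates. By Green's formula $H_M$ commutes with $\chi$.

On $V_\la$ we have $-\Delta=c(\la)=(\la,\la+2\rho)$, where $2\rho=\sum_{\alpha>0}k_\alpha\alpha$. For $\la\neq\la'$, the block of $H_M$ from $V_\la$ to $V_{\la'}$ is the block of $f$ multiplied by
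\begin{equation}\label{block}
\tfrac14\big(c(\la')-c(\la)\big)^2-\big(n+\tfrac{\kappa+1}2\big)^2 .
\end{equation}
The function $f$ lies in a sum of representations whose restricted weights belong to the convex hull of the $\pm\ep_i$. A highest weight of $V_\la\otimes V$ is the sum of $\la$ and a weight of $V$. So the block of $f$ vanishes unless $\la'=\la+\ep$ with $\ep\in\{\pm\ep_i\}$. Suppose also that $\la\in NQ$ and $\la'\notin NQ$. Then $(\la,\ep)=n$, and $\ep$ is the unique vector among the $\pm\ep_i$ on which $\la'$ is largest. As $\la'$ is dominant, so is $\ep$, and $(2\rho,\ep)=\kappa$. Therefore $c(\la')-c(\la)=2n+1+\kappa$, and \eqref{block} vanishes. So the symmetric operator $H_M$ commutes with $\Pi_N$.
\end{proof}

\section{Examples}\label{s8}
This section illustrates both directions of the Main Theorem and the role of its hypotheses.

\subsection{Classical examples}
In rank one every triple is cubic. For $R=\emptyset$, the operator $H$ is that of Slepian's discrete prolate spheroidal wave functions \cite{S5}. For $R=BC_1$ it is Gr\"unbaum's operator for the Jacobi polynomials \cite{G}.

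\subsection{Grassmannians and unitary groups}
Let $M$ be the Grassmannian of $r$-planes in a real, complex or quaternionic space of dimension at least $2r$. The numbers $|x_i|/2$ are the principal angles with the base point. The cap \eqref{boxes} with $c_i=0$ and $t_i=t$ consists of the planes whose largest principal angle is less than $t/2$. The band bounds the largest coordinate of the highest weight.

For $M=U(r)$, the cap is the operator norm ball $\|g-1\|<2\sin(t/2)$. The band consists of the representations with highest weights $n\geq\la_1\geq\dots\geq\la_r\geq-n$. Here $\kappa=r-1$, and \eqref{global} reads
\[
H_M=\tfrac14[\Delta,[\Delta,\operatorname{Re}\operatorname{tr}g]]+(\cos t)\Delta-(n+r/2)^2\operatorname{Re}\operatorname{tr}g .
\]

\subsection{Spaces without the property}
A cubic triple has $R\subset BC_r$. This excludes every space with an exceptional restricted root system, and in particular the exceptional Lie groups. It also excludes the irreducible types $A_2$ and $A_r$, $r\geq4$, for example $SU(3)/SO(3)$ and $E_6/F_4$. For an irreducible cubic triple, the root lattice has index $1$ in $\La$ in type $B_r$, $r\geq3$, and index $2$ in type $D_r$. This excludes $SU(4)$ and $Spin(m)$ for $m\geq7$. In all these cases, for any cap, band and $d$, the only operators of order $\leq d$ commuting with $T_N$ for large $N$ are the constants.

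\subsection{The hypotheses}\label{ex-hyp}
Fix any cap, band and $N$. Let $A$ be a nonzero polynomial in the operator $\delta^{-1}\operatorname{div}(\delta\operatorname{grad})$ that annihilates $E_N$, and let $\varphi\in C_c^\infty(\Om^\circ)^W$. Then $D=A\varphi A$ satisfies $DT_N=T_ND=0$, and it is elliptic where $\varphi\neq0$. So the bound on the order in (1) cannot be removed.

For reducible $W$, ellipticity cannot be removed either. On $S^1\times SU(3)$, with a product cap and a product band, Slepian's operator in the first variable commutes with $T_N$, although the lattice is not cubic.

\end{document}
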